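# An optimal weighted concentration comparison for singular fractional equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, de Bonis, Ferone and Volzone proved that the solution $u$ of $(-\Delta)^su=fu^{-\gamma}$ is less concentrated than the solution $v$ of a symmetrized problem. We prove a stronger inequality, weighted by the killing density of the ball, and determine its equality case. It holds on every open set of finite measure and for all symmetric kernels that dominate, and are comparable to, the fractional one. In this class no increasing factor can be inserted in it. It implies concentration comparisons for all positive powers of $u$ and $v$, for their logarithms, and for an explicit range of negative powers. We also strengthen the known comparison for $L^1$ data, including the linear case, and show that the datum $\|f\|_\infty$ of the symmetrized problem cannot be replaced by $f^\star$.

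## 1. Introduction

Throughout, $N\ge2$, $0<s<1$, $\gamma\ge0$, and $L=(-\Delta)^s$ has kernel $J(x)=c_{N,s}|x|^{-N-2s}$. Let $\Omega\subset\mathbb R^N$ be an open set of finite measure, and let $B_R$ be the centered ball of the same measure. A star denotes Schwarz rearrangement.

Let $K$ be a symmetric measurable kernel such that, for some $\Lambda\geq1$,
$$J(x-y)\le K(x,y)\le\Lambda J(x-y).\tag{1.1}$$
Let $L_K$ be the operator associated with the form
$$\mathcal E_K(u,\varphi)=\frac12\iint (u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy.$$
Thus $L_K=L$ when $K=J$. For $0\le f\in L^1(\Omega)$, $f\not\equiv0$, we consider
$$L_Ku=fu^{-\gamma}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega.\tag{P}$$

Let $X(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$. A *solution* of (P) is a function $u\in L^1(\mathbb R^N)\cap H^s_{\rm loc}(\Omega)$, positive a.e. in $\Omega$ and zero outside, such that:

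- $fu^{-\gamma}\in L^1_{\rm loc}(\Omega)$, and $(u-\varepsilon)_+\in X(\Omega)$ for every $\varepsilon>0$;
- $\mathcal E_K(u,\varphi)=\int_\Omega fu^{-\gamma}\varphi$ for every $\varphi\in C_c^\infty(\Omega)$.

This includes the weak solutions of [1, 7], because $(u-\varepsilon)_+$ is a Lipschitz function of $u^{\max\{1,(1+\gamma)/2\}}$.

If $M=\|f\|_\infty<\infty$, we denote by $v$ the solution of
$$Lv=Mv^{-\gamma}\ \text{ in }B_R,\qquad v>0\ \text{ in }B_R,\qquad v=0\ \text{ outside }B_R.\tag{1.2}$$
Its construction is recalled in Lemma 3.2.

### Previous results

For $K=J$, $\gamma>0$ and bounded Lipschitz $\Omega$, Brandolini, de Bonis, Ferone and Volzone [1, Theorems 1.1 and 1.2] proved that, for all $r>0$,
$$\int_{B_r}u^\star\le\int_{B_r}v\qquad(f\in L^\infty),\tag{1.3}$$
$$\int_{B_r}(u^\star)^{1+\gamma}\le(1+\gamma)\int_{B_r}\mathcal Gf^\star\qquad(f\in L^1).\tag{1.4}$$
Here $\mathcal G$ is the Green operator of $L$ in $B_R$.

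The linear case $\gamma=0$ of (1.4) is the theorem of Ferone and Volzone [3]. It was extended to general kernels by Ferone, Piscitelli and Volzone [4]. The pointwise inequality $u^\star\le\mathcal Gf^\star$ is false in general [3, 5]. To my knowledge, these are the strongest concentration comparisons available for (P).

For the local problem ($s=1$), Brandolini, Chiacchio and Trombetti [2] obtained
$$\int_{B_r}(u^\star)^{-\gamma}\ge\int_{B_r}v^{-\gamma}.\tag{1.5}$$
This is stronger than (1.3). Among power comparisons, (1.3) yields only $\int_{B_r}(u^\star)^q\le\int_{B_r}v^q$ for $q\ge1$.

### New results

The weight in our results is the killing density of the ball,
$$\kappa_R(x)=\int_{|y|>R}J(x-y)\,dy,\qquad |x|<R.$$
It is radially increasing and comparable to $(R-|x|)^{-2s}$.

**Theorem 1.** *Let $f\in L^\infty(\Omega)$, let $u$ solve (P), and let $v$ solve (1.2). For every $0<r<R$,*
$$\int_{B_r}\Big(\kappa_R\,u^\star-\frac{M}{(u^\star)^\gamma}\Big)\,dx\ \le\ \int_{B_r}\Big(\kappa_R\,v-\frac{M}{v^\gamma}\Big)\,dx.\tag{1.6}$$
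*If equality holds for one $r\in(0,R)$, then, up to null sets, $\Omega$ is a ball, $f=M$, and $u$ is a translate of $v$.*

Since $\kappa_R\to0$ locally uniformly as $s\to1$, the formal local limit of (1.6) is exactly (1.5).

To state its unweighted consequences, put
$$\beta=\begin{cases}\gamma&\text{if }0<\gamma\le 2s/N,\\[2pt] \dfrac{\gamma^2+2s/N}{1+\gamma}&\text{if }2s/N\le\gamma\le1\text{ or }\gamma=0,\\[8pt] \gamma-\dfrac12+\dfrac sN&\text{if }\gamma\ge1.\end{cases}$$
In all cases $\beta>\max\{0,\gamma-\frac12\}$.

**Corollary 2.** *In the setting of Theorem 1, let $\Phi\in C^1(0,\infty)$ be such that $t^{1+\beta}\Phi'(t)$ is positive and nondecreasing. Then*
$$\int_{B_r}\Phi(u^\star)\le\int_{B_r}\Phi(v),\qquad0<r<R,$$
*with the same equality case. In particular, for all $q>0$ and $0<b\le\beta$,*
$$\int_{B_r}(u^\star)^q\le\int_{B_r}v^q,\qquad\int_{B_r}\log u^\star\le\int_{B_r}\log v,\qquad\int_{B_r}(u^\star)^{-b}\ge\int_{B_r}v^{-b}.$$

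The main theorem (1.3) of [1] is the case $q=1$, $K=J$.

**Theorem 3.** *Let $f\in L^1(\Omega)$ and let $u$ solve (P). Let $w$ be the solution, defined precisely in Section 5, of*
$$Lw+\gamma\kappa_Rw=(1+\gamma)f^\star\ \text{ in }B_R,\qquad w=0\ \text{ outside }B_R.$$
*Then*
$$\int_{B_r}\kappa_R\,(u^\star)^{1+\gamma}\le\int_{B_r}\kappa_R\,w,\qquad0<r\le R.\tag{1.7}$$
*Moreover, $0\le w\le(1+\gamma)\mathcal Gf^\star$ and $\int_{B_R}\kappa_Rw\le\|f\|_1$.*

Since $1/\kappa_R$ is radially decreasing, (1.7) implies (1.4) by the layer-cake formula. The right side of (1.7) is bounded independently of $\gamma$, whereas that of (1.4) grows linearly in $\gamma$. For $\gamma=0$ we obtain a strengthening of the linear theorem of [3]:
$$\int_{B_r}\kappa_R\,u^\star\le\int_{B_r}\kappa_R\,\mathcal Gf^\star.\tag{1.8}$$

**Theorem 4 (optimality).** *Let $\Omega=B_1$.*

*(a) For every $\gamma\ge0$ there is a kernel satisfying (1.1) with the following property when $f\equiv1$. If both integrands of (1.6) are multiplied by any bounded, positive, radially nondecreasing function that is not a.e. constant, the inequality fails for some $r$. In particular, $u^\star\le v$ fails.*

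*(b) For $K=J$ and $\gamma=0$ there is a bounded $f>0$ for which (1.8) fails whenever $\kappa_1$ is replaced by $m\kappa_1$, with $m$ bounded, positive and radially strictly increasing.*

*(c) Let $K=J$ and $\gamma>0$, and let $\tilde v$ solve (P) with datum $f^\star$. The ratio $\int u/\int\tilde v$ is unbounded as $f$ ranges over indicator functions. Thus (1.3) is false with $f^\star$ in place of $M$, even up to a constant factor.*

We do not claim that the exponent $\beta$ is optimal. Part (a) concerns the class (1.1), and does not decide whether $u^\star\le v$ holds when $K=J$.

The rearrangement step below follows [3, 4]. Arguing at a maximum of a concentration difference is the method of [1]. The new ingredients are to include the killing term in the quantity being maximized, and a gradient bound for $v$ (Lemma 3.3) that makes this possible.

## 2. Normalization and quoted facts

The substitution $u\mapsto R^{-2s/(1+\gamma)}u(R\,\cdot)$ preserves the class (1.1), so we assume $R=1$. In Theorem 1 and Corollary 2 we also divide $u$ and $v$ by $M^{1/(1+\gamma)}$ and assume $M=1$.

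Write $B=B_1$, $\kappa=\kappa_1$, $n=N/2$ and $z=|x|^2$. Monotonicity of a radial function refers to the radius. **A prime on a radial function denotes $d/dz$.**

We use three published results.

**(F1) Riesz's inequality** [9, Theorems 3.7 and 3.9]. Let $k\ge0$ be integrable, radial and nonincreasing, and let $A,D$ have finite positive measure. Then
$$\iint_{A\times D}k(x-y)\le\iint_{A^\star\times D^\star}k(x-y).$$
If $k$ is strictly decreasing, equality forces $A$ and $D$ to be concentric balls up to null sets. We also use the resulting Pólya–Szegő inequality $\mathcal E_J(\varphi^\star,\varphi^\star)\le\mathcal E_J(\varphi,\varphi)$; see [11].

**(F2) Regularity** [10, Proposition 1.1 and Section 2]. One has $\|\mathcal Gh\|_{C^s(\mathbb R^N)}\le C\|h\|_{L^\infty(B)}$. By the interior Hölder and Schauder estimates, bounded solutions of $L\varphi=g(x,\varphi)$ with smooth $g$ are smooth in the interior.

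**(F3) Dyda's formula** [8, Theorem 1]. For $p\ge0$ and $x\in B$,
$$L(1-|x|^2)_+^p=4^s\frac{\Gamma(n+s)\Gamma(p+1)}{\Gamma(n)\Gamma(p+1-s)}\;{}_2F_1(n+s,s-p;n;z).$$
For $p=0$ the left side means $L\mathbf 1_B$, which equals $\kappa$ in $B$.

## 3. The weight and the radial solution

Let $\bar\kappa(x)$ be the mean of $\kappa$ over $B_{|x|}$. For $0<r<1$ and $x\in B_r$, put
$$a_r(x)=\int_{B\setminus B_r}J(x-y)\,dy=\kappa_r(x)-\kappa(x).$$

**Lemma 3.1.** *We have*
$$0<(1-z)\kappa'=2s\kappa-s\Big(1-\frac{2s}N\Big)\bar\kappa\le2s\kappa\quad\text{in }B,\tag{3.1}$$
$$(1-z)a_r'\ge(1+s)a_r\quad\text{in }B_r.\tag{3.2}$$

*Proof.* By (F3), $\kappa=\sum_{j\geq 0} k_jz^j$, where $k_j>0$ and
$$(j+1)k_{j+1}=\frac{(s+j)(n+s+j)}{n+j}\,k_j.$$
Hence
$$(2s+j)k_j-(j+1)k_{j+1}=\frac{s(n-s)}{n+j}\,k_j.$$
Since $\bar\kappa=\sum\frac n{n+j}k_jz^j$, this proves (3.1).

By scaling, $\kappa_r(x)=r^{-2s}\kappa(x/r)$. Thus $a_r=\sum d_jz^j$ with $d_j=k_j(r^{-2(s+j)}-1)$. The function $t\mapsto(r^{-2t}-1)/t$ is increasing, and $(j+1)k_{j+1}\ge(s+j)k_j$. Therefore $(j+1)d_{j+1}\ge(s+j+1)d_j$, which gives (3.2). ∎

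The next construction is standard. The case $\lambda=1$ is needed only for Theorem 4.

**Lemma 3.2.** *Let $K=J+\lambda\mathbf 1_{B\times B}$ with $\lambda\in\{0,1\}$. Problem (P) with $\Omega=B$ and $f\equiv1$ has a radial nonincreasing solution in $C(\mathbb R^N)\cap C^\infty(B)$. It is the uniform limit, as $\varepsilon\downarrow0$, of the solutions $v_\varepsilon\in X(B)$ of $L_Kv_\varepsilon=(v_\varepsilon+\varepsilon)^{-\gamma}$.*

*Proof.* Let $v_\varepsilon$ minimize over $X(B)$ the coercive, strictly convex functional
$$\frac12\mathcal E_J(\varphi,\varphi)+\frac\lambda2\Big(|B|\int\varphi^2-\Big(\int\varphi\Big)^2\Big)-\int_B\int_0^{\varphi(x)}(t_++\varepsilon)^{-\gamma}\,dt\,dx.$$
Replacing $\varphi$ by $|\varphi|^\star$ does not increase the functional. By uniqueness, $v_\varepsilon$ is nonnegative, radial and nonincreasing.

Since $Lv_\varepsilon$ is bounded above, weak comparison with a multiple of $\mathcal G1$ shows that $v_\varepsilon$ is bounded. By (F2), it is continuous on $\mathbb R^N$ and smooth in $B$. It is positive in $B$, because $L_Kv_\varepsilon\le0$ at an interior zero.

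At a positive global maximum of a function vanishing outside $B$, its image under $L_K$ is positive. Applying this to $\pm(v_\varepsilon-v_\delta)$ gives
$$0\le v_\delta-v_\varepsilon\le\varepsilon-\delta\qquad(0<\delta<\varepsilon).$$
So $v_\varepsilon$ converges uniformly. The limit is positive in $B$, satisfies the equation, and is smooth in $B$ by (F2). Subtracting a positive constant and taking the positive part gives a Lipschitz function with compact support in $B$. Hence the limit is a solution in our sense. ∎

For $\lambda=0$, this limit is the solution $v$ of (1.2) used in [1, 6, 7].

**Lemma 3.3.** *With $\alpha=\min\{s,\,2s/(1+\gamma)\}$,*
$$0\le-(1-z)v'\le\alpha v\quad\text{in }B.\tag{3.3}$$

*Proof.* **Step 1: the bound with $a=2s/(1+\gamma)$.** For radial $\varphi\in C_c^\infty(\mathbb R^N)$,
$$L\big(|x|^2\partial_1\varphi+(N-2s)x_1\varphi\big)=|x|^2\partial_1L\varphi+(N+2s)x_1L\varphi.\tag{3.4}$$
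This is an infinitesimal form of the conformal covariance of $L$. To verify it, note that $|x|^2\partial_1=x_1\,x\cdot\nabla$ on radial functions. With $\tau=|\xi|$, both sides then have Fourier transform
$$-i\xi_1\tau^{2s-1}\big(\tau\,\partial_\tau^2\hat\varphi+(1+2s)\,\partial_\tau\hat\varphi\big).$$

The function $v$ belongs to $W^{1,1}(\mathbb R^N)$, since it is continuous, radially monotone, smooth in $B$ and zero outside. Its radial mollifications converge in $W^{1,1}(\mathbb R^N)$ and in $C^\infty_{\rm loc}(B)$. Hence (3.4) and $L\partial_1v=\partial_1Lv$ hold for $v$ pointwise in $B$.

Next, $L(x_1v)=x_1Lv+S$, where, writing $x=(x_1,\tilde x)$,
$$S(x)=\int_{\zeta_1>0}\zeta_1\big[v(x_1-\zeta_1,\tilde x+\tilde\zeta)-v(x_1+\zeta_1,\tilde x+\tilde\zeta)\big]J(\zeta)\,d\zeta.$$
Radial monotonicity of $v$ gives $S\ge0$ for $x_1>0$.

Fix $0<\ell<1$, and put
$$c=\gamma v^{-1-\gamma},\qquad P=(\ell-|x|^2)\partial_1v+2ax_1v=2x_1\big[(\ell-z)v'+av\big].$$
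In $B$ we have $\partial_1Lv=-c\,\partial_1v$ and $cv=\gamma Lv$. The preceding identities therefore give
$$LP+cP=\big(2a(1+\gamma)-4s\big)x_1Lv+(N-2s+2a)S=(N-2s+2a)S.$$
Thus $LP+cP\ge0$ in $B\cap\{x_1>0\}$.

The function $P$ is integrable and odd in $x_1$. It is nonnegative where $x_1\ge0$ and $|x|^2\ge\ell$. If $P$ were negative somewhere in $\{x_1>0\}$, its minimum over that half-space would be attained at a point $x^0\in B$ with $x_1^0>0$. Put $\bar y=(-y_1,\tilde y)$. The usual computation for antisymmetric functions gives
$$LP(x^0)={\rm p.v.}\!\int_{y_1>0}\Big\{\big(P(x^0)-P(y)\big)\big(J(x^0-y)-J(x^0-\bar y)\big)+2P(x^0)J(x^0-\bar y)\Big\}dy<0.$$
Since $c(x^0)P(x^0)\le0$, this is a contradiction. So $(\ell-z)v'+av\ge0$, and we let $\ell\to1$.

**Step 2: the bound with $s$.** In this step, radial functions are written as functions of $z$. For $h\in C[0,1]$,
$$\mathcal Gh(z)=\frac1{4^s\Gamma(s)^2}\int_z^1(t-z)^{s-1}\int_0^1h(tb)\,b^{n-1}(1-b)^{s-1}\,db\,dt.\tag{3.5}$$
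This is a version for the ball of Rubin's factorization of radial Riesz potentials. It can be checked as follows.

By (F3), $h_k=L(1-z)_+^{s+k}$ is a polynomial of degree exactly $k$, for $k=0,1,\dots$. Termwise integration gives
$$\int_0^1{}_2F_1(n+s,-k;n;tb)\,b^{n-1}(1-b)^{s-1}db=\frac{\Gamma(n)\Gamma(s)}{\Gamma(n+s)}(1-t)^k.$$
Also,
$$\int_z^1(t-z)^{s-1}(1-t)^kdt=\frac{\Gamma(s)\,k!}{\Gamma(s+k+1)}(1-z)^{s+k}.$$
Thus (3.5) holds for every $h_k$. Both sides are bounded operators on $C[0,1]$, so (3.5) follows by density.

The substitution $t=z+(1-z)\tau$ in (3.5) shows that $\mathcal Gh/(1-z)^s$ is nondecreasing whenever $h$ is. Take $h=(v_\varepsilon+\varepsilon)^{-\gamma}$ and let $\varepsilon\to0$. Then $v/(1-z)^s$ is nondecreasing, that is, $-(1-z)v'\le sv$. ∎

## 4. Flux inequalities

From now on, $U(r)$ denotes the value of a radial function $U$ at radius $r$. For $U\ge0$ radial, nonincreasing and zero outside $B$, define
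$$T_U(r)=\iint_{B_r\times B_r^c}(U(x)-U(y))J(x-y),\qquad F_U(r)=\iint_{B_r\times(B\setminus B_r)}(U(x)-U(y))J(x-y).$$
Both integrands are nonnegative, and
$$T_U(r)=F_U(r)+\int_{B_r}\kappa U.\tag{4.1}$$
If $U$ is also bounded and smooth in $B$, then
$$T_U(r)=\int_{B_r}LU\qquad(0<r<1).\tag{4.2}$$
To see this, restrict the kernel to $|x-y|>\varepsilon$, cancel the integral over $B_r\times B_r$ by antisymmetry, and let $\varepsilon\to0$.

**Flat zones.** Suppose $U=t>0$ on $r_1<|x|<r_2$, and that $T_U(r_1)$ and $T_U(r_2)$ are finite. For $r_1\le r\le r_2$,
$$T_U(r)=\text{const}+\int_{B_r\setminus B_{r_1}}p_1+\int_{B_{r_2}\setminus B_r}p_2,$$
where
$$p_1(x)=\int_{B_{r_2}^c}(t-U(y))J(x-y)\,dy,\qquad p_2(y)=\int_{B_{r_1}}(U(x)-t)J(x-y)\,dx.$$
By the layer-cake formula, $p_1$ is a superposition of the functions $\kappa_\sigma$ with $\sigma\ge r_2$. So it is strictly increasing. The function $p_2$ is nonincreasing, because $|x-y|$ increases as $y$ moves outward along a ray with $|y|>|x|$. Consequently,
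$$T_U\text{ is a strictly convex function of }|B_r|\text{ on each flat zone.}\tag{4.3}$$
In particular, **$v$ is strictly decreasing in $B$**: on a flat zone, (4.2) would make $T_v$ affine in $|B_r|$.

**Lemma 4.1.** *Let $u$ solve (P), and put $U=u^\star$ and $W=U^{1+\gamma}$. For $0<r\le1$,*
$$T_U(r)\le\int_{B_r}U^{-\gamma}\qquad\text{if }f\le1,\tag{4.4}$$
$$T_W(r)+\gamma\int_{B_r}\kappa W\le(1+\gamma)\int_{B_r}f^\star\qquad\text{if }f\in L^1.\tag{4.5}$$

*Proof.* **Step 1: test functions.** Let $g$ be bounded, Lipschitz and nondecreasing, with $g=0$ on some interval $[0,\varepsilon]$. We claim that
$$\mathcal E_K(u,g(u))\le\int_\Omega fu^{-\gamma}g(u).\tag{4.6}$$
The function $\varphi=g(u)$ belongs to $X(\Omega)$. Choose $\psi_j\in C_c^\infty(\Omega)$ converging to $\varphi$ in $H^s$ and a.e., and put $\varphi_j=\min\{\varphi,(\psi_j)_+\}$. These are bounded $H^s$ functions with compact support in $\Omega$, so they are admissible test functions by mollification. They satisfy $0\le\varphi_j\le\varphi$, and they converge to $\varphi$ weakly in $H^s$ and a.e. We have
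$$\mathcal E_K((u-\varepsilon)_+,\varphi_j)+\mathcal E_K(\min\{u,\varepsilon\},\varphi_j)\le\int_\Omega fu^{-\gamma}\varphi.$$
The first term converges. The second has a nonnegative integrand, because $\varphi_j=0$ where $u\le\varepsilon$. Fatou's lemma gives (4.6).

Let $A=\{u>t\}$ with $t\ge0$, or $A=\{u\ge t\}$ with $t>0$. Choose nondecreasing Lipschitz functions $\chi_j$ with values in $[0,1]$, vanishing near $0$, such that $\chi_j(u)\to\mathbf 1_A$. If $t>0$, choose them all to vanish on $[0,t/2]$.

For $\nu\in\{0,\gamma\}$, apply (4.6) to $g(\tau)=\min\{\tau,j\}^\nu\chi_j(\tau)$. The integrand on the left is nonnegative, and $K\ge J$. Fatou's lemma on the left, with dominated convergence on the right when $t>0$, gives
$$\iint_{A\times A^c}u(x)^\nu(u(x)-u(y))J(x-y)\le\int_Afu^{\nu-\gamma}.\tag{4.7}$$

**Step 2: rearrangement.** For sets of finite measure, put $I(D_1,D_2)=\iint_{D_1\times D_2^c}J(x-y)$. Then
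$$I(D_1,D_2)\ge I(D_1^\star,D_2^\star).\tag{4.8}$$
Indeed, for an integrable kernel $k$ one has $\iint_{D_1\times D_2^c}k=|D_1|\|k\|_1-\iint_{D_1\times D_2}k$. Apply (F1) to $k=1-e^{-J}$ and to the truncations of $J-k$, and add. Since $1-e^{-J}$ is strictly decreasing, finite equality in (4.8) for sets of positive measure forces them to be concentric balls.

Let $\varphi$ be $u$ or $u^{1+\gamma}$, and put $A_\tau=\{\varphi>\tau\}$. The layer-cake formula gives
$$\iint_{A\times A^c}(\varphi(x)-\varphi(y))J(x-y)=\int_0^\infty I(A\cap A_\tau,A\cup A_\tau)\,d\tau,\tag{4.9}$$
$$\iint_{A\times\Omega^c}\varphi(x)J(x-y)=\int_0^\infty I(A\cap A_\tau,\Omega)\,d\tau.$$
The sets $A$ and $A_\tau$ are nested. Hence, if $A^\star=B_r$, (4.8) bounds these two expressions below by $T_{\varphi^\star}(r)$ and $\int_{B_r}\kappa\varphi^\star$, respectively.

For this radius $r$, inequality (4.7) with $\nu=0$ now gives (4.4). For (4.5), use (4.7) with $\nu=\gamma$, the bound $\int_Af\le\int_{B_r}f^\star$, and the elementary inequality
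$$(1+\gamma)a^\gamma(a-b)\ge a^{1+\gamma}-b^{1+\gamma}+\gamma a^{1+\gamma}\mathbf 1_{\{b=0\}}\qquad(a>b\ge0).$$

**Step 3: the remaining radii.** Every remaining radius lies inside a flat zone of $U$, whose endpoints are covered by Step 2. On such a zone, the left sides of (4.4) and (4.5) are convex in $|B_r|$, by (4.3) and the monotonicity of $\kappa$. The right sides are concave in $|B_r|$. Both inequalities therefore hold throughout the zone. ∎

## 5. Proofs of the comparison results

**Lemma 5.1.** *Let $0<\rho\le1$, and let $U,V\ge0$ be integrable, radial and nonincreasing. Assume that $U>0$ in $B_\rho$ and $U=0$ outside $B_\rho$, and that $V$ is continuous in $B$ and zero outside $B$. Consider either of the cases*

*(i) $H(x,t)=\kappa(x)t-t^{-\gamma}$ and $V=v$;*

*(ii) $H(x,t)=\kappa(x)t$.*

*Put $Z=H(\cdot,U)-H(\cdot,V)$ and $E(\sigma)=\int_{B_\sigma}Z$. Suppose that $0<r\le\rho$, that $r<1$, that $F_U(r)$ and $F_V(r)$ are finite, and that*
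$$E(\sigma)\le E(r)\quad\text{for all }0\le\sigma<\rho.$$
*Then $F_U(r)\ge F_V(r)$. If $\rho=1$, equality implies $U=V$ a.e.*

*Proof.* The function $Z$ has the sign of $U-V$. Maximality at $r$ therefore gives
$$U(r-)\ge V(r)\ge U(r+),$$
where the second inequality is trivial if $r=\rho$.

Put $t_0=V(r)$ and $b_r(y)=\int_{B_r}J(x-y)\,dx$. For both $Y=U$ and $Y=V$,
$$F_Y(r)=\int_{B_r}(Y-t_0)a_r+\int_{B\setminus B_r}(t_0-Y)b_r,$$
and the integrands are nonnegative. So all four integrals are finite. Subtracting, and using $U=0\le V$ outside $B_\rho$, we obtain
$$F_U(r)-F_V(r)\ge\int_{B_r}(U-V)a_r+\int_{B_\rho\setminus B_r}(V-U)b_r.\tag{5.1}$$
Both integrals converge absolutely.

Concavity of $H$ in $t$ gives
$$H_t(\cdot,U)(U-V)\le Z\le H_t(\cdot,V)(U-V).\tag{5.2}$$
Define the positive radial functions
$$p=\frac{a_r}{H_t(\cdot,V)}\ \text{ on }B_r,\qquad q=\frac{b_r}{H_t(\cdot,U)}\ \text{ on }B_\rho\setminus \overline{B_r}.$$

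The denominator $D=H_t(\cdot,V)$ equals $\kappa+\gamma v^{-1-\gamma}$ in case (i), and $\kappa$ in case (ii). By (3.1) and (3.3), $(1-z)D'\le2sD$. Together with (3.2), this yields
$$(1-z)\frac{p'}p\ge(1+s)-2s>0.$$
So $p$ is strictly increasing. The function $q$ is strictly decreasing, because $b_r$ is nonincreasing and $H_t(\cdot,U)$ is strictly increasing.

By (5.2) and the layer-cake formula, for every $j>0$,
$$\int_{B_r}(U-V)H_t(\cdot,V)\min\{p,j\}\ge\int_0^j\Big(\int_{B_r\cap\{p>\tau\}}Z\Big)d\tau.$$
Similarly, if $r<\rho_1<\rho$,
$$\int_{B_{\rho_1}\setminus B_r}(V-U)H_t(\cdot,U)\min\{q,j\}\ge\int_0^j\Big(-\int_{(B_{\rho_1}\setminus B_r)\cap\{q>\tau\}}Z\Big)d\tau.$$
By the monotonicity of $p$ and $q$, each expression in large parentheses has the form $E(r)-E(\sigma)$, and so is nonnegative. Let $j\to\infty$ and $\rho_1\to\rho$. Dominated convergence shows that both integrals in (5.1) are nonnegative.

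Finally, let $\rho=1$ and $U\ne V$. Then $E$ is continuous and nonconstant. Hence, for some $\varepsilon>0$, we have $E\le E(r)-\varepsilon$ on an interval $[\sigma_1,\sigma_2]$ of positive length contained in $(0,r)$ or in $(r,1)$. The values of $p$, or respectively of $q$, at $\sigma_1$ and $\sigma_2$ are distinct. The levels $\tau$ between these values contribute a fixed positive amount, for all large $j$ and all $\rho_1$ close to $1$. Thus $F_U(r)>F_V(r)$. ∎

### Proof of Theorem 1

Let $U=u^\star$. For $0<\rho<1$, put $U_\rho(x)=\rho^{2s/(1+\gamma)}U(x/\rho)$. By scaling, $U_\rho$ satisfies (4.4) for $0<r\le\rho$.

Form $Z$ and $E$ from $U_\rho$ and $v$ as in case (i) of Lemma 5.1. Since $\kappa$ and $v^{-\gamma}$ are bounded on $B_\rho$, we have $Z_+\in L^1(B_\rho)$. Hence $E:[0,\rho]\to[-\infty,\infty)$ is continuous and attains its maximum.

Suppose the maximum is positive and is attained at $r$. Then $r>0$ and $\int_{B_r}U_\rho^{-\gamma}<\infty$. Relations (4.1), (4.2) and (4.4) give
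$$F_{U_\rho}(r)+E(r)\le F_v(r)<\infty.\tag{5.3}$$
This contradicts Lemma 5.1. Therefore $E\le0$. Letting $\rho\to1$ with $r<1$ fixed proves (1.6).

Now suppose equality holds in (1.6) at some $r\in(0,1)$. Form $E$ with $\rho=1$. Then $r$ is a maximum point of $E$, and $E(r)=0$. Inequality (5.3), which also holds for $\rho=1$, gives $F_U(r)\le F_v(r)$. By Lemma 5.1, $U=v$.

For $0<t<v(0)$, let $A=\{u>t\}$ and $A^\star=B_\sigma$. The proof of Lemma 4.1 gives
$$T_v(\sigma)\le\iint_{A\times A^c}(u(x)-u(y))J(x-y)\le\int_Afu^{-\gamma}\le\int_{B_\sigma}v^{-\gamma}=T_v(\sigma)<\infty.$$
So all these inequalities are equalities. As $t$ is arbitrary, $f=1$ a.e. in $\Omega$.

Fix one such $t$. By (4.9) and the equality case of (4.8), $A$ is a ball, and $\{u>\tau\}$ is a ball concentric with $A$ for a.e. $\tau\in(0,v(0))$. Hence $u$ is a translate of $u^\star=v$, and $\Omega=\{u>0\}$ is a ball up to a null set. ∎

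### Proof of Corollary 2

We first show that
$$Q=v^{1+\beta}\big(\kappa+\gamma v^{-1-\gamma}\big)\quad\text{is radially nondecreasing.}\tag{5.4}$$
By (4.1) and (4.2),
$$v(r)\int_{B_r}\kappa\le\int_{B_r}\kappa v\le\int_{B_r}v^{-\gamma}\le|B_r|\,v(r)^{-\gamma}.$$
Thus $v^{-1-\gamma}\ge\bar\kappa$. Also $\kappa\ge\bar\kappa$.

Put $e=-(1-z)v'/v$, so that $0\le e\le\alpha$ by Lemma 3.3. Then
$$(1-z)\,v^{-1-\beta}Q'=(1-z)\kappa'-(1+\beta)e\kappa+\gamma(\gamma-\beta)e\,v^{-1-\gamma}.$$
At a fixed point, the right side is affine in $e$ and positive for $e=0$. It therefore suffices to check it for $e=\alpha$.

The definition of $\beta$ gives $(1+\beta)\alpha\le2s$ and $\gamma(\gamma-\beta)\ge0$. By (3.1), the value at $e=\alpha$ is
$$\begin{aligned}&\big(2s-(1+\beta)\alpha\big)\kappa-s\Big(1-\frac{2s}N\Big)\bar\kappa+\gamma(\gamma-\beta)\alpha\,v^{-1-\gamma}\\&\qquad\ge\bar\kappa\Big[s\Big(1+\frac{2s}N\Big)-\alpha(1+\gamma)(1+\beta-\gamma)\Big].\end{aligned}$$
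Since $\alpha(1+\gamma)=s\min\{2,1+\gamma\}$, the bracket is nonnegative exactly when
$$\beta\le\gamma-1+\frac{1+2s/N}{\min\{2,1+\gamma\}}.$$
Our $\beta$ satisfies this in each case, which proves (5.4).

Let $U=u^\star$ and $Z=\kappa(U-v)+v^{-\gamma}-U^{-\gamma}$. We have $U\le v(0)$, since otherwise $Z>0$ near the origin, contrary to Theorem 1.

As $v$ is strictly decreasing, we can write $\kappa=k(v)$ with $k$ continuous and decreasing on $(0,v(0)]$. Put $\psi(t)=k(t)+\gamma t^{-1-\gamma}$. By (5.4), $t^{1+\beta}\psi(t)$ is nonincreasing. Hence $\mu=\Phi'/\psi$ is positive and nondecreasing. Whatever the sign of $U-v$, it follows that
$$\Phi(U)-\Phi(v)=\int_v^U\mu\psi\,dt\le\mu(U)\int_v^U\psi\,dt\le\mu(U)\,Z.$$
The last step uses $\int_v^Uk\,dt\le k(v)(U-v)$.

The multiplier $\mu(U)$ is bounded, positive and radially nonincreasing. By Theorem 1,
$$\int_{B_r}\mu(U)Z=\int_0^\infty\Big(\int_{B_r\cap\{\mu(U)>\tau\}}Z\Big)d\tau\le0.$$
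The inequality is strict unless we are in the equality case of Theorem 1. ∎

### Proof of Theorem 3

We first define $w$. For $\varphi\in X(B)$,
$$\mathcal E_J(\varphi,\varphi)=\frac12\iint_{B\times B}(\varphi(x)-\varphi(y))^2J(x-y)+\int_B\kappa\varphi^2.$$
So for $h\in L^2(B)$ the Lax–Milgram theorem gives a unique $w_h\in X(B)$ with
$$Lw_h+\gamma\kappa w_h=(1+\gamma)h.$$
Test this equation with monotone Lipschitz approximations of $\operatorname{sign}w_h$, and discard the nonnegative integral over $B\times B$. This gives
$$\int_B\kappa|w_h|\le\int_B|h|.$$
Hence $h\mapsto w_h$ extends to a contraction from $L^1(B)$ to $L^1(B,\kappa\,dx)$. We set $w=w_{f^\star}$. The weak maximum principle and approximation give $0\le w_h\le(1+\gamma)\mathcal Gh$ for $h\ge0$. This proves the last two assertions of the theorem.

Let $h\ge0$ be bounded, smooth, radial and nonincreasing. Then $w_h$ is bounded, and it is smooth in $B$ by (F2). It is also radial and nonincreasing. Indeed, it is the unique minimizer of
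$$\frac12\mathcal E_J(\varphi,\varphi)+\frac\gamma2\int_B\kappa\varphi^2-(1+\gamma)\int_Bh\varphi,$$
and this functional does not increase under $\varphi\mapsto|\varphi|^\star$. By (4.1) and (4.2),
$$F_{w_h}(r)+(1+\gamma)\int_{B_r}\kappa w_h=(1+\gamma)\int_{B_r}h\qquad(0<r<1).$$

Let $W=(u^\star)^{1+\gamma}$, which is integrable by (4.1) and (4.5). For $\rho<1$, put $W_\rho(x)=\rho^{2s}W(x/\rho)$. Scale (4.5), and use $\kappa_\rho\ge\kappa$ and $f^\star(x/\rho)\le f^\star(x)$. We get
$$F_{W_\rho}(r)+(1+\gamma)\int_{B_r}\kappa W_\rho\le(1+\gamma)\int_{B_r}f^\star\qquad(0<r\le\rho).$$
Therefore the continuous function $E(r)=\int_{B_r}\kappa(W_\rho-w_h)$ satisfies
$$F_{W_\rho}(r)-F_{w_h}(r)+(1+\gamma)E(r)\le(1+\gamma)\|f^\star-h\|_1.$$
At a positive maximum of $E$ on $[0,\rho]$, case (ii) of Lemma 5.1 gives $F_{W_\rho}\ge F_{w_h}$. Hence $E\le\|f^\star-h\|_1$ on $[0,\rho]$.

Let $h\to f^\star$ in $L^1$, and then let $\rho\to1$. This proves (1.7) for $r<1$. The case $r=1$ follows by monotone convergence. ∎

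## 6. Proof of Theorem 4

Fix a smooth nondecreasing function $\eta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\delta>0$, put $\eta_\delta(x)=\eta((1-|x|)/\delta)$. In $B$,
$$L\eta_\delta\to\kappa\ \text{ pointwise},\qquad|L\eta_\delta(x)|\le C(1-|x|)^{-2s}.$$
For $1-|x|\le4\delta$, the bound follows from $|L\eta_\delta|\le C\delta^{-2s}$. Otherwise it holds because $\eta_\delta=1$ on the ball of radius $(1-|x|)/2$ about $x$.

Let $\varphi$ satisfy $|\varphi|\le C(1-|x|)_+^s$. With $L\varphi$ understood as a distribution in $B$, dominated convergence gives
$$\int_B\eta_\delta\,(L\varphi-\kappa\varphi)=\int_B\varphi\,(L\eta_\delta-\kappa\eta_\delta)\longrightarrow0.\tag{6.1}$$

**(a)** Take $K=J+\mathbf 1_{B\times B}$, which satisfies (1.1). Let $u=u^\star$ be the solution from Lemma 3.2. Then
$$Lu=u^{-\gamma}+g,\qquad g=\int_Bu-|B|\,u.$$
The function $g$ is bounded, nonconstant and radially nondecreasing, and $\int_Bg=0$. In particular, $u\ne v$.

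Put $\varphi=u-v$. We have $L\varphi\le\|g\|_\infty$ where $\varphi>0$, and $L\varphi\ge-\|g\|_\infty$ where $\varphi<0$. The maximum principle and (F3) give
$$|\varphi|\le\|g\|_\infty\,\mathcal G1\le C(1-|x|)_+^s.$$

The difference of the integrands in (1.6) is $Z=\kappa\varphi-L\varphi+g$. By (6.1), $\int\eta_\delta Z\to0$. This integral is an average of $E(r)=\int_{B_r}Z$ over $r\in[1-2\delta,1-\delta]$. Theorem 1 gives $E<0$ on $(0,1)$. Hence there are radii $r_j\to1$ with $E(r_j)\to0$.

For a multiplier $m$ as in the statement, integration by parts gives
$$\int_{B_{r_j}}mZ=m(r_j-)E(r_j)-\int_{(0,r_j)}E\,dm\ \longrightarrow\ \int_{(0,1)}(-E)\,dm>0.$$
So the modified inequality fails for large $j$. In particular, $Z>0$, and hence $u^\star>v$, on a set of positive measure.

**(b)** Take the function $u$ from (a) with $\gamma=0$. It solves $Lu=f$ with $f=1+g$. This datum is bounded, nonconstant and radially nondecreasing. It is positive, because $f(0)=Lu(0)>0$ at the maximum point of $u$.

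Let $w=\mathcal Gf^\star$. Since $f\ne f^\star$, we have $w\ne u$. By (6.1),
$$\int_B\kappa u=\int_Bf=\int_Bf^\star=\int_B\kappa w.$$
Thus $E(r)=\int_{B_r}\kappa(u-w)$ vanishes at $r=1$ and is not identically zero. It is nonpositive by (1.8). For bounded, strictly increasing $m$, it follows that
$$\int_Bm\kappa(u-w)=\int_{(0,1)}(-E)\,dm>0.$$

**(c)** For bounded $f$, the solution $u$ is the increasing limit of the solutions $u_\varepsilon\in X(B)$ of $Lu_\varepsilon=f(u_\varepsilon+\varepsilon)^{-\gamma}$; see [6, 7]. Put $\theta=\gamma/(1+\gamma)$ and $P=\mathcal Gf$. We claim that
$$\underline u:=(\max P)^{-\theta}P\ \le\ u\ \le\ \Big(\inf_{\{f>0\}}P\Big)^{-\theta}P=:\overline u,\tag{6.2}$$
where the upper bound is asserted when the infimum is positive. Indeed, $L\underline u\le f\underline u^{-\gamma}$ and $L\overline u\ge f\overline u^{-\gamma}$. Testing the differences of the equations with $(\underline u-u_\varepsilon-\varepsilon)_+$ and $(u_\varepsilon-\overline u)_+$ gives $\underline u-\varepsilon\le u_\varepsilon\le\overline u$, and (6.2) follows.

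Fix $0<\delta<1/2$. Choose sets $D_j\subset B$ with $|D_j|=|B_\delta|$ and $\mathbf 1_{D_j}\to\delta^N$ weakly-$*$ in $L^\infty(B)$. For example, take the fraction $\delta^N$ of each cell in increasingly fine partitions of $B$. By (F2) and the Arzelà–Ascoli theorem, $\mathcal G\mathbf 1_{D_j}\to\delta^N\mathcal G1$ uniformly. For $f=\mathbf 1_{D_j}$ with $j$ large, (6.2) therefore gives
$$\int_Bu\ge c\,\delta^{N-N\theta}.$$
Here and below, $c$ and $C$ depend only on $N,s,\gamma$.

On the other hand, $f^\star=\mathbf 1_{B_\delta}$. Apply (3.5) to its continuous minorant $(1-z/\delta^2)_+$, and restrict the integrals to $z<t<z+\delta^2$ and $b<1/4$. This shows that $\mathcal Gf^\star\ge c\,\delta^{2s}$ on $B_\delta$. Also,
$$\int_B\mathcal Gf^\star=\int_Bf^\star\,\mathcal G1\le C\delta^N.$$
By (6.2) applied to $\tilde v$, we get $\int_B\tilde v\le C\delta^{N-2s\theta}$. Hence
$$\frac{\int_Bu}{\int_B\tilde v}\ge c\,\delta^{-(N-2s)\theta}\longrightarrow\infty\qquad\text{as }\delta\to0.\qquad∎$$
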